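\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[linesnumbered,boxed,ruled,vlined]{algorithm2e}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Far}{\mathsf{Far}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\dn}[1]{{\downarrow}#1}
\newcommand{\up}[1]{{\uparrow}#1}

\begin{document}

\title{All Minimum Cuts of All Pairs in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cut-equivalent (Gomory-Hu) tree stores one minimum cut for each pair of vertices, and it can now be built in almost-linear time. A pair may have exponentially many minimum cuts, and the tree does not reveal the others. Gusfield and Naor [Algorithmica 1993] captured all minimum cuts of all pairs using $n-1$ max-flows. Recently Bhanja, Parter and Petruschka [2026] showed that linear space suffices to recover, for any pair, a maximal chain of its minimum cuts.

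We show that computing all minimum cuts of all pairs is, up to poly-logarithmic factors, no harder than computing one max-flow. For an undirected graph with $n$ vertices, $m$ edges and polynomially bounded capacities, a randomized $m^{1+o(1)}$-time algorithm builds a data structure of $O(n\log n)$ words that gives local access to the Picard-Queyranne representation of every pair. Given $s,t,u,v$, it decides in $O(\log^2 n)$ time whether some minimum $(s,t)$-cut separates $u$ and $v$, and it can report such a cut. In particular, all-pairs latest minimum cuts and all-pairs min-cut sensitivity oracles can be constructed in almost-linear time.
\end{abstract}

\section{Introduction}
Gomory and Hu \cite{GH61} showed how to compute, with $n-1$ max-flows, a tree that contains a minimum $(s,t)$-cut for every pair $s,t$ of vertices of an undirected graph. The resulting cubic bound was first broken for simple graphs \cite{AKT21a,AKT21b,LPS21,Zha22}. In particular, Zhang \cite{Zha22} reached $\widetilde O(n^2)$ time\footnote{$\widetilde O$ suppresses factors poly-logarithmic in $n$.} assuming near-linear time max-flow. General graphs followed, first in $\widetilde O(n^2)$ time \cite{AKL22} and then in $m^{1+o(1)}$ time \cite{ALPS23,AKL25}. Very recently the problem was reduced to poly-logarithmically many max-flows \cite{PY26}.

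These algorithms keep one cut per pair, while many natural questions involve all of them. Lowering the capacity of an edge lowers the $(s,t)$-connectivity when the edge lies in \emph{some} minimum $(s,t)$-cut. Raising it helps when the edge lies in \emph{every} one. The latest minimum $(s,t)$-cut, which is the basic object in \cite{AKT21a,Zha22}, is the intersection of all of them. For a single pair, Picard and Queyranne \cite{PQ80} represent all minimum cuts by a DAG obtained from one max-flow. Gusfield and Naor \cite{GN93} extended this to all pairs by storing such a DAG for each edge of a cut-equivalent tree, which takes $n-1$ max-flows and $O(mn)$ space.

Later work \cite{BGK22,BP22,BKP26,BPP26}, most of it based on the connectivity carcass of Dinitz and Vainshtein \cite{DV94}, has concentrated on space. To the best of our knowledge, no construction that avoids $\Omega(n)$ max-flows was known for capacitated graphs, even for latest minimum cuts alone. So for all minimum cuts, the running time has remained where Gomory and Hu left it.

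\subsection{Our results}
We identify an $(s,t)$-cut with its side containing $s$.

\begin{definition}
A \emph{cut order} for $(s,t)$ is a total preorder $\preceq$ on $V$ such that:
\begin{enumerate}[(1)]
\item every set $\{x: x\preceq u\}$ other than $V$ is a minimum $(s,t)$-cut;
\item two vertices are tied if and only if no minimum $(s,t)$-cut separates them.
\end{enumerate}
\end{definition}

A cut order determines all minimum $(s,t)$-cuts. Indeed, by (1) every max-flow saturates each edge $uv$ with $u\prec v$ in the direction from $u$ to $v$. Hence an $(s,t)$-cut is minimum exactly when it is a union of tie classes and no edge oriented in this way enters it. In other words, the tie classes and the oriented edges form the Picard-Queyranne DAG.

\begin{theorem}\label{main}
Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and positive integer capacities bounded by $n^{O(1)}$. There is a randomized algorithm that, with high probability, builds a data structure of $O(n\log n)$ words representing a cut order $\preceq_{st}$ for every pair $(s,t)$. Given $s,t,u,v$, the structure compares $u$ and $v$ in $\preceq_{st}$ in $O(\log^2 n)$ time.

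The algorithm spends $\widetilde O(m)$ time and computes poly-logarithmically many max-flows and cut-equivalent trees, on graphs with $O(n)$ vertices, $O(m\log n)$ edges and polynomially bounded capacities.
\end{theorem}

The construction time is therefore $m^{1+o(1)}$ by \cite{CKL22,ALPS23}, and $\widetilde O(n^2)$ by \cite{BLL21,AKL22}. By \cite{PY26} it is within poly-logarithmic factors of the time for one max-flow. It becomes $\widetilde O(m)$ given a near-linear time max-flow algorithm.

\begin{corollary}\label{cor}
With the same construction time and space, each of the following takes $O(\log^2 n)$ time for any $s,t$.
\begin{enumerate}[(1)]
\item Decide whether a vertex $u$ belongs to the latest (smallest) minimum $(s,t)$-cut.
\item Decide whether some minimum $(s,t)$-cut separates $u$ and $v$.
\item Find the minimum $(s,t)$-cut value after the capacity between $u$ and $v$ changes by $\pm1$.
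\end{enumerate}
In each case a corresponding cut can be listed in $O(n\log^2 n)$ time.
\end{corollary}
\begin{proof}
The latest cut is the class of $s$. If $u\prec v$, then $\{x:x\preceq u\}$ separates them. A unit decrease lowers the value exactly when $u,v$ are not tied. A unit increase raises it exactly when one of them is tied with $s$ and the other with $t$. If it does not, then the class of $s$ or the complement of the class of $t$ keeps $u,v$ together. The original value is read from the tree of Section~\ref{sec:sat}.
\end{proof}

The table compares all-pairs structures. A dash means that the cited theorem states no construction time.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
reference & information & space & query & construction\\\hline
\cite{GN93} & Picard-Queyranne DAG & $O(mn)$ & $O(m)$ & $n-1$ max-flows\\\hline
\cite{BKP26} & latest cut & $O(n)$ & $O(n)$ & --\\\hline
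\cite{BPP26} & cut order & $O(n)$ & $O(n)$ & --\\\hline
new & cut order & $O(n\log n)$ & $O(\log^2 n)$ & $m^{1+o(1)}$\\\hline
\end{tabular}
\end{center}

\noindent\textbf{Comparison with the closest work.} That all cut orders fit in small space is the result of Bhanja, Parter and Petruschka \cite{BPP26}. Their structure is smaller than ours by a logarithmic factor. Their query returns a whole order, whereas ours returns one comparison. Our main contribution is the construction time, and our algorithm is Monte Carlo. He, Huang and Saranurak \cite{HHS24} compute the cactus of minimum Steiner cuts of one terminal set with poly-logarithmically many max-flows, and we use their maximal isolating cuts as a subroutine.

\subsection{Technical overview}
Minimum cuts cross, so no tree contains all of them. We nevertheless begin by adding minimum cuts to a cut-equivalent tree until no further one fits, and we call the result \emph{saturated}. All flow computations take place in this phase. The remaining minimum cuts are then recovered from the way the edges of $G$ run through the tree.

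\paragraph*{The first obstacle} To saturate the tree, each branch at each node must be enlarged as far as possible without raising its cut value. Isolating cuts for a random sample of branches do this for some of them, as in Li and Panigrahi \cite{LP21}. In Gomory-Hu algorithms a success is recognized by its cut value, but here the value never changes. We instead recognize unfinished branches by perturbing the capacities by a random vector and by its negation, since a tie is broken favorably under one of the two signs. Sampling also stalls when many branches have the same enlargement. A random pivot, in the spirit of \cite{AKT20}, breaks up such groups. Altogether $O(\log^2 n)$ rounds suffice.

\paragraph*{The second obstacle} We must then describe the minimum cuts that cross the tree. Fix a tree edge, and consider the smallest set containing $u$ that can be moved across this edge at no cost. As the edge moves away from $u$, saturation forces this set to evolve by four local rules. This is reminiscent of the stretched units of the carcass \cite{DV94}, but we need no carcass theory. The rules act on sets of edges, which are too large to store. We show that each relevant set can be replaced by a lowest common ancestor in an auxiliary tree. A centroid decomposition then lets us apply the rules along any path in $O(\log^2 n)$ time.

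\section{Preliminaries}
Assume $n\ge3$. Let $E(X,Y)$ be the set of edges between disjoint vertex sets $X$ and $Y$, and let $\partial X=E(X,V\setminus X)$. For an edge set $F$, let $c(F)$ be its total capacity. We write $c(X,Y)=c(E(X,Y))$ and $c(X)=c(\partial X)$, and $\lambda(s,t)$ for the minimum $(s,t)$-cut value. We use three standard inequalities (see \cite[Problem 6.48]{Lov79}):
\begin{align}
c(X)+c(Y)&\ge c(X\cap Y)+c(X\cup Y),\label{sub}\\
c(X)+c(Y)&\ge c(X\setminus Y)+c(Y\setminus X),\label{posi}\\
\textstyle\sum_{i=1}^3 c(X_i)&\ge\textstyle c(X_1\cap X_2\cap X_3)+\sum_{i=1}^3 c\big(X_i\setminus\bigcup_{j\ne i}X_j\big).\label{three}
\end{align}
By \eqref{sub}, minimum $(s,t)$-cuts are closed under union and intersection. A maximal chain of them can be found with one max-flow and linear extra time \cite{PQ80}.

\begin{lemma}\label{chainsep}
Consider a finite family of sets closed under union and intersection. If a member $Y$ separates two elements, then every maximal chain has a member that separates them.
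\end{lemma}
\begin{proof}
The chain runs from the least member to the greatest. If it did not separate the two elements, both would lie in $X'\setminus X$ for consecutive members $X\subset X'$. Then $X\cup(Y\cap X')$ could be inserted.
\end{proof}

\subsection{Cut trees}
Let $\T$ be a tree whose leaves are the vertices of $G$ and whose internal nodes have degree at least three. The \emph{weight} $w$ of a tree edge is the capacity in $G$ of the bipartition it induces. We call $\T$ a \emph{cut tree} if:
\begin{enumerate}[(T1)]
\item $\lambda(s,t)$ is the least weight on the path from $s$ to $t$, for all $s\ne t$;
\item every edge between internal nodes is a lightest edge of some leaf-to-leaf path.
\end{enumerate}
A cut-equivalent tree becomes a cut tree when each non-leaf vertex $v$ is replaced by an internal node with a pendant leaf $v$.

\paragraph*{Darts and anchors} A \emph{dart} $d$ is a tree edge with a direction, and $\bar d$ is its reverse. Let $B_d\subseteq V$ be the set of leaves behind $d$, that is, on the side of its tail. Write $\partial d=\partial B_d$. The \emph{legs} of an internal node are the darts entering it. We identify a set of legs with the union of their sets $B_g$.

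For a dart $d$ leaving an internal node, fix a heaviest leg $\alpha(d)$ of that node among those other than $\bar d$. A dart $d$ is \emph{proper} if it leaves a leaf or $w(\alpha(d))\ge w(d)$. A dart that is lightest on a leaf-to-leaf path is proper, so by (T2) all legs are proper. The \emph{anchor} $b_d\in B_d$ of a proper dart is its tail if this is a leaf, and $b_{\alpha(d)}$ otherwise. Weights do not increase along the path from $b_d$ through $d$.

\begin{lemma}\label{anchor}
Let $d$ be a proper dart, and let $g,h$ be distinct legs of a node.
\begin{enumerate}[(a)]
\item $\lambda(b_g,b_h)=\min\{w(g),w(h)\}$.
\item If $b_d\in X\subseteq B_d$, then $c(X)\ge w(d)$.
\item If a third leg $k$ of the node has $w(k)\ge w(h)$, then $c(B_g,B_h)\le w(g)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (T1). Part (b) is trivial if $d$ leaves a leaf. Otherwise $\bar d$ is a leg, and $\lambda(b_d,b_{\bar d})=w(d)$. For (c), the set $B_g\cup B_h$ separates $b_h$ from $b_k$, so $w(g)+w(h)-2c(B_g,B_h)\ge w(h)$.
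\end{proof}

\paragraph*{Splits} A set $X$ of legs of a node is a \emph{split} if at least two legs are in $X$, at least two are not, and $c(X)=\min\{w(g),w(h)\}$ for some legs $g\in X$ and $h\notin X$. \emph{Splitting along} $X$ moves these legs to a new node, joined to the old node by a new edge. The result is a cut tree. Indeed, the new edge is a cut of $G$, so no path minimum changes, and it is lightest on the path from $b_g$ to $b_h$. A cut tree is \emph{saturated} if it has no split.

\subsection{Maximal isolating cuts}
\begin{lemma}[\cite{HHS24}]\label{isolate}
Let $T$ be a set of at least two terminals in a connected capacitated graph with $n'$ vertices and $m'$ edges. For $v\in T$, let $I_v$ be the largest set of minimum capacity subject to $I_v\cap T=\{v\}$. All sets $I_v$ can be computed in $\widetilde O(m')$ time plus $O(\log n')$ max-flows on graphs with $O(n')$ vertices and $O(m')$ edges.
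\end{lemma}
No vertex lies in three of these sets, since by \eqref{three} the intersection of any three has capacity zero.

\section{Computing a saturated cut tree}\label{sec:sat}
\begin{theorem}\label{saturate}
A saturated cut tree can be computed with high probability within the bounds of Theorem~\ref{main}.
\end{theorem}

\subsection{The main algorithm}
Start with the cut tree obtained from a cut-equivalent tree. At each internal node, designate a heaviest leg as the \emph{top} and call the other legs \emph{children}. A set $X$ of children is \emph{tight for} $\ell\in X$ if $c(X)=w(\ell)$.

By Lemma~\ref{anchor}(a), the capacity of a set of children is at least the weight of each member. So if $X$ is tight for $\ell$, then $\ell$ is a heaviest member of $X$. By \eqref{sub}, the sets tight for $\ell$ are closed under union and intersection. We represent each split by its side avoiding the top. The splits are then exactly the tight sets, except for singletons and the set of all children.

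After splitting along $X$, the new edge gives a top of the new node, and a child of the old node that we also call $X$. Tops remain heaviest legs. A child is \emph{open} if some split is tight for it, and \emph{closed} otherwise. A split of either resulting node, written in terms of the old children, was a split of the old node. Hence closed children stay closed.

\paragraph*{Chaining} Let $U$ be tight for $\ell$. To \emph{chain} $(\ell,U)$, take a maximal chain $\{\ell\}=X_0\subset X_1\subset\dots\subset X_j=U$ of sets tight for $\ell$, and split along every member that is a split. For $i\ge1$, the child $X_{i-1}$ now belongs to a node whose children make up $X_i$. It is as heavy as the top of that node, and it is closed by maximality of the chain. We \emph{pin} it there.

\paragraph*{Preparation} At each node that has a child $\ell$ as heavy as the top, chain one such $\ell$ with the set of all children. From now on, every node having a child as heavy as its top has a pinned child. A split containing the pinned child would be tight for it. So no split contains it, and it never moves.

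For an unpinned child $\ell$, it follows that the sets tight for $\ell$ that contain no pinned child are exactly $\{\ell\}$ and the splits tight for $\ell$. Let $\Far(\ell)$ be the largest of them. Thus $\ell$ is open if and only if $\Far(\ell)\ne\{\ell\}$.

\paragraph*{Iteration} Each round has a pivot step and an isolating step, as shown in Algorithm~\ref{alg}. Let $J=\lceil\log_2n\rceil+1$.

\begin{algorithm}
\caption{\textsf{Saturate}$(G)$}\label{alg}
compute a cut tree and perform the preparation\;
\For{$\Theta(\log^2 n)$ rounds}{
\tcp{pivot step}
at each node with open children, pick one of them, $p$, uniformly at random and chain $(p,\Far(p))$\;
\tcp{isolating step}
pick $j\in\{0,\dots,J-1\}$ uniformly, and sample each open child independently with probability $2^{-j}$\;
for each sampled $\ell$, find the largest set $I_\ell\subseteq\Far(\ell)$ tight for $\ell$ that contains no other sampled child\;
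sort the sets $I_\ell$ by increasing number of open children\;
let $U_\ell$ be $I_\ell$ minus all earlier sets, and chain every $(\ell,U_\ell)$\;
}
\Return the tree\;
\end{algorithm}

The sets $U_\ell$ are disjoint, and $U_\ell$ is tight for $\ell$. To see the latter, let $X$ be tight for $\ell$ and avoid another sampled child $\ell'$ of the same node. Then $c(X\setminus I_{\ell'})\ge w(\ell)$ and $c(I_{\ell'}\setminus X)\ge w(\ell')$, so by \eqref{posi} both are equalities.

\subsection{Proof of correctness}
Let $\Psi$ be the number of unordered pairs of open children that share a node. Such a pair $\{a,b\}$ is a \emph{twin pair} if $a\in\Far(b)$ and $b\in\Far(a)$. Twins have equal weights.

The pivot step closes $p$ and all new children, including $\Far(p)$. So it does not increase $\Psi$.

\begin{lemma}\label{pivot}
The expected number of twin pairs after a pivot step is at most one third of the value of $\Psi$ before it.
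\end{lemma}
\begin{proof}
Consider a node with $k$ open children. Say that $p$ \emph{spares} $\{a,b\}$ if this is a twin pair after chaining $(p,\Far(p))$, for some choice of the maximal chain. We show that among three open children, at most one spares the other two. The expected number of twin pairs is then at most $\binom k3/k\le\frac13\binom k2$.

Suppose that $p$ spares $\{a,b\}$ and $a$ spares $\{p,b\}$. Then all three have the same weight. Let $Y$ be the set $\Far(a)$ after pivoting on $p$, written in terms of the old children. It is a split containing $a$ and $b$. It differs from each member of the chain of $p$, and is nested with it or disjoint from it. If $p\in Y$, then $Y$ is tight for $p$ and could be inserted into that chain. So $p\notin Y$.

Thus, before the step, $Y$ is a split tight for $a$ that separates $b$ from $p$. By Lemma~\ref{chainsep}, pivoting on $a$ puts $b$ and $p$ at different nodes, a contradiction.
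\end{proof}

\begin{lemma}\label{isostep}
An isolating step does not increase $\Psi$. If it starts with $\mu$ twin pairs, it decreases $\Psi$ by at least $\beta(\Psi-\mu)$ in expectation, where $\beta=1/(8eJ)$.
\end{lemma}
\begin{proof}
After the step, every open child is an old unsampled open child or some $U_\ell$. Identify $U_\ell$ with $\ell$. Then every pair counted by $\Psi$ afterwards was counted before.

Consider a node with $k$ open children. For an open child $\ell$, let $f_\ell$ be the number of open children in $\Far(\ell)$. Call $\ell$ \emph{lucky} if it is the only sampled child in $\Far(\ell)$. One of the sampling rates lies in $(\frac1{2f_\ell},\frac1{f_\ell}]$, so $\ell$ is lucky with probability at least $1/(2eJf_\ell)$.

Let $\ell$ be lucky, so $I_\ell=\Far(\ell)$. Then $U_\ell$ is closed after the step. Indeed, a split tight for it would be a subset of $I_\ell$. It would contain no other sampled child, and hence avoid all other sets $U_{\ell'}$. But $I_\ell$ is covered by $U_\ell$ and these sets.

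Every other open $a\in I_\ell$ ends up inside some $U_{\ell'}$, where $I_{\ell'}$ is no later than $I_\ell$ in the sorted order. So it has at most $f_\ell-1$ open siblings afterwards. Hence each of the $f_\ell$ open children in $I_\ell$ loses at least $k-f_\ell$ of its pairs.

The sets $I_\ell$ are maximal isolating cuts (see Section~\ref{sec:time}), so a child lies in at most two of them. Each pair has two ends. The node therefore loses at least $\frac14\sum_{\ell\text{ lucky}}f_\ell(k-f_\ell)$ pairs, which in expectation is at least $\beta\sum_\ell(k-f_\ell)$. The last sum counts ordered pairs $(\ell,a)$ of open children with $a\notin\Far(\ell)$. It is at least the number of non-twin pairs at the node.
\end{proof}

By the two lemmas, a round takes $\Psi$ to at most $(1-\beta)\Psi+\beta\Psi/3$ in expectation. Initially $\Psi=O(n^2)$, so after $O(\log^2n)$ rounds $\Psi=0$ with high probability. Each node then has at most one open child, and the next pivot step closes it. The tree is now saturated.

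\subsection{Running time analysis}\label{sec:time}
For each internal node, take a copy of $G$ and contract $B_g$ for every leg $g$. Merge the tops and pinned children of all copies into one vertex $r$. Call the resulting connected graph $H$. Its other vertices are the $O(n)$ unpinned children. Different copies meet only at $r$. Hence the minimum $(\ell,r)$-cuts of $H$ are the subsets of $\Far(\ell)$ that are tight for $\ell$.

\begin{lemma}
With parallel edges merged, $H$ has $O(m\log n)$ edges and can be built in $\widetilde O(m)$ time.
\end{lemma}
\begin{proof}
An edge of $G$ appears in the copy of each internal node on its tree path. Take a heavy-path decomposition of $\T$ \cite{ST83}. At all but $O(\log n)$ of these nodes, the edge joins the two legs that lie on the node's own heavy path. List the exceptional appearances. At each node, the others merge into one edge. Its capacity is the weight of either of the two legs minus the listed capacity at that leg.
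\end{proof}

\begin{lemma}
With high probability, two cut-equivalent trees suffice to identify all open children.
\end{lemma}
\begin{proof}
For each edge $e$ of $H$, draw $\rho(e)$ uniformly from $\{1,\dots,N\}$, where $N$ is a large polynomial in $n$. Let $M=2N|E(H)|$, and let $H^\pm$ have capacities $Mc(e)\pm\rho(e)$. Every minimum $(\ell,r)$-cut of $H^\pm$ is one of $H$. So if $\ell$ is closed, then $\{\ell\}$ is a minimum $(\ell,r)$-cut in both graphs.

If $\ell$ is open, then $\partial\Far(\ell)\ne\partial\{\ell\}$ because $H$ is connected. With probability at least $1-1/N$, these edge sets have different sums of $\rho$. Then $\Far(\ell)$ is strictly cheaper than $\{\ell\}$ in one of the two graphs. Cut-equivalent trees of $H^+$ and $H^-$ give all the values to be compared with the weighted degrees.
\end{proof}

We rebuild $H$ and identify the open children before each step. The sets $\Far(p)$ are found by one max-flow from the merged pivots to $r$. The sets $I_\ell$ are the maximal isolating cuts of $H$ whose terminals are $r$ and the sampled children, so Lemma~\ref{isolate} finds them.

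All chains of one step, or of the preparation, are found with one more max-flow. Keep the edges inside each set $U$ to be chained, redirect the edges leaving $U$ to a common sink, and merge the children $\ell$ into a source. The minimum cuts of this graph are the unions of one tight subset from each $U$. A maximal chain of them restricts to a maximal chain in each $U$. This proves Theorem~\ref{saturate}.

\section{Minimum cuts from a saturated cut tree}
From now on $\T$ is saturated. Tops and children play no further role.

\subsection{Loose sets}
Let $d$ be a proper dart. A set $Z\subseteq B_d\setminus\{b_d\}$ is \emph{loose for} $d$ if $c(B_d\setminus Z)=w(d)$. Its \emph{exits} are the edges of $E(Z,V\setminus B_d)$. By Lemma~\ref{anchor}(b), every $Z\subseteq B_d\setminus\{b_d\}$ satisfies
\begin{equation}\label{loose}
c(Z,B_d\setminus Z)\ge c(Z,V\setminus B_d),
\end{equation}
with equality exactly when $Z$ is loose. Since $G$ is connected, a nonempty loose set has an exit. By \eqref{sub}, loose sets are closed under union and intersection.

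\begin{lemma}\label{round}
Let $p,q$ be distinct legs of a node with $w(p)\le w(q)$. Let $X\supseteq B_p$ and $b_q\notin X$. Let $\hat X$ be the union of the sets $B_g$ over the legs $g$ with $b_g\in X$, and let $Z_g=(X\triangle\hat X)\cap B_g$. Then $c(X)=w(p)$ if and only if all of the following hold:
\begin{enumerate}[(i)]
\item $\hat X=B_p$, or $w(p)=w(q)$ and $\hat X=V\setminus B_q$;
\item each $Z_g$ is loose for $g$;
\item every exit of every $Z_g$ lies in $\partial\hat X$ and has only one endpoint in $\bigcup_hZ_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge $e$ between different legs, let $z(e)$ be its number of endpoints in $\bigcup_hZ_h$. Note that $b_g\notin Z_g$. With $e$ ranging over such edges, \eqref{loose} gives
\[
c(X)=\sum_g c(Z_g,B_g\setminus Z_g)+\sum_ec(e)[e\in\partial X]\ \ge\ \sum_ec(e)\big(z(e)+[e\in\partial X]\big)\ \ge\ c(\hat X)\ \ge\ w(p).
\]
The first inequality is tight exactly when (ii) holds. The second holds edge by edge. It is tight for $e$ exactly when $z(e)=0$, or $z(e)=1$ and $e\in\partial\hat X$, and this is (iii). The third is Lemma~\ref{anchor}(a). Since $\hat X$ is not a split, it is tight exactly when (i) holds.
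\end{proof}

\subsection{Local rules}
A dart $d$ leaving an internal node is \emph{free} if $w(\alpha(d))=w(d)$. For a free dart, put
\[R_d=B_d\setminus B_{\alpha(d)},\qquad E_d=E(R_d,V\setminus B_d).\]
The equality of the two weights gives
\begin{equation}\label{half}
c(E_d)=c(R_d,B_{\alpha(d)})=c(R_d)/2>0.
\end{equation}
A \emph{turn} is a pair $(g,d)$, where $g$ enters an internal node and $d\ne\bar g$ leaves it. It is a \emph{carry turn} if $d$ is free and $g=\alpha(d)$.

For each proper dart $d$ and each $u\in B_d$ we define a \emph{state}, which is a nonempty subset of $\partial d$ or the symbol $\bot$, and a \emph{label}, which is a free dart or $\bot$. At the dart leaving the leaf $u$, both are $\bot$. At a turn $(g,d)$, the state $F$ changes as follows. The symbol $\bot$ is not a subset of anything.
\begin{itemize}
\item[(C)] At a carry turn, $F$ is unchanged if $F=\bot$ or $F\subseteq\partial d$. Otherwise it becomes $(F\cap\partial d)\cup E_d$.
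\end{itemize}
At any other turn:
\begin{itemize}
\item[(F)] (forward) If $F\subseteq\partial d$, it is unchanged.
\item[(B)] (backward) If $d$ is free and $F\subseteq\partial\alpha(d)$, it becomes $E_d$.
\item[(N)] (new) Otherwise, the state and label become $E_d$ and $d$ if $d$ is free, and both become $\bot$ if it is not.
\end{itemize}
Rules (F) and (B) exclude each other. Only (N) changes the label, and the label is $\bot$ exactly when the state is. Vertices with the same label have the same state.

We also define a linear order $<_d$ on the labels that occur at $d$. Fix an order of the legs at each node. The labels are listed in five groups:
\begin{enumerate}[(1)]
\item the labels kept by (F), sorted by leg $g$ and then by $<_g$;
\item the label $d$, if $d$ is free;
\item the labels kept by (B), sorted by leg $g$ and then by the reverse of $<_g$;
\item the labels other than $\bot$ kept by (C), sorted by $<_{\alpha(d)}$;
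\item the label $\bot$.
\end{enumerate}
A \emph{prefix} at $d$ is the set of vertices whose labels lie in an initial segment of $<_d$ that excludes $\bot$.

\begin{lemma}\label{rules}
For every proper dart $d$ the following hold.
\begin{enumerate}[(a)]
\item The state of $u$ is the exit set of the smallest loose set containing $u$, or $\bot$ if there is none.
\item No loose set separates two vertices with the same label.
\item Every prefix is loose.
\item For any edge set $D$, the vertices of a prefix whose states are subsets of $D$ form a loose set with all exits in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (d) follows from (a) and (c). Indeed, the vertices with states inside $D$ are the union of all loose sets with exits in $D$, and we intersect this set with a prefix.

We prove the other parts by induction on $|B_d|$. They are trivial if $d$ leaves a leaf. Otherwise write $\alpha=\alpha(d)$, and apply Lemma~\ref{round} with $p=\bar d$, $q=\alpha$ and $X=B_{\bar d}\cup Z$. Every set $Z$ loose for $d$ has one of two forms, in which each $Z_g$ is loose for a leg $g\ne\bar d$:
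\begin{itemize}
\item[I.] $Z=\bigcup_gZ_g$, and the exits of all $Z_g$ lie in $\partial d$.
\item[II.] $d$ is free, $Z=R_d\triangle\bigcup_gZ_g$, and the exits of all $Z_g$ lie in $\partial\alpha$.
\end{itemize}
Conversely, every set of form I is loose. So is every set of form II in which $Z_\alpha=\emptyset$, or in which all other $Z_g$ are empty. In form II the exits of $Z$ are $E_d$ together with the exits of $Z_\alpha$ that lie in $\partial d$.

(a) Exit sets grow with the set, so it suffices to find the least exit set of a loose set containing $u$. Let $u\in B_g$ have state $F$ at $g$. If $F\ne\bot$, let $K$ be the smallest set loose for $g$ that contains $u$.

Suppose $F\subseteq\partial d$. Then $K$ has form I and exit set $F$. Every set of form I containing $u$ contains $K$. A set of form II containing $u$ contains $K$ if $g=\alpha$, and has all of $E_d\supseteq F$ as exits if $g\ne\alpha$. So the answer is $F$.

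Otherwise only form II is possible, so the answer is $\bot$ unless $d$ is free. Let $d$ be free. If $g\ne\alpha$, then $R_d$ gives the least exit set $E_d$. If $g=\alpha$, we need $u\in Z_\alpha$. The answer is then $\bot$ if $F=\bot$, and otherwise $R_d\cup K$ gives $(F\cap\partial d)\cup E_d$. All cases agree with the rules.

(b) Vertices sharing a kept label other than $\bot$ lie behind one leg $g$, and no $Z_g$ separates them by induction. If $u$ lies in a set $Z_g$ of either form, then its state at $g$ is contained in the exits of $Z_g$. It therefore keeps a label other than $\bot$. So the vertices labeled $d$ or $\bot$ lie in no $Z_g$. Form I contains none of them. Form II contains all those labeled $d$, which lie in $R_d$, and none labeled $\bot$, which lie in $B_\alpha$.

(c) We use (d) for the legs. A prefix ending in group (1) has form I. A prefix ending in group (2) or (3) is $R_d$ minus the remaining vertices of group (3). It has form II with $Z_\alpha=\emptyset$. A prefix ending in group (4) is $R_d$ together with a prefix at $\alpha$.
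\end{proof}

\subsection{Cut orders for all pairs}\label{sec:pairs}
Fix $s,t$ and let $\lambda=\lambda(s,t)$. The edges of weight $\lambda$ on the tree path from $s$ to $t$ give minimum cuts $P_1\subset\dots\subset P_k$. Put $P_0=\emptyset$ and $P_{k+1}=V$, and call the sets $P_{i+1}\setminus P_i$ \emph{layers}. For each layer we give at most six chains of minimum $(s,t)$-cuts with this property:
\begin{quote}
$(*)$ If a minimum $(s,t)$-cut $X$ separates two vertices of the layer, so does a member of one of the chains.
\end{quote}
When checking $(*)$ we may assume $P_i\subseteq X\subseteq P_{i+1}$, by passing to $P_i\cup(X\cap P_{i+1})$.

\paragraph*{Case 1: the first or last layer} By symmetry consider $P_1=B_d$, where $d$ points toward $t$. Either $b_d=s$, or these two leaves are joined by tree edges heavier than $\lambda$. So no cut of value $\lambda$ separates them. Hence the minimum $(s,t)$-cuts inside $P_1$ are exactly the sets $B_d\setminus Z$ with $Z$ loose. Take the chain in which $Z$ ranges over the prefixes. Property $(*)$ follows from Lemma~\ref{rules}(b,c).

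\paragraph*{Case 2: the two bounding edges share a node} Let $p,q$ be the legs of this node with $B_p=P_i$ and $B_q=V\setminus P_{i+1}$. By Lemma~\ref{round}, the minimum cuts between $P_i$ and $P_{i+1}$ are exactly the sets
\[\textstyle P_i\cup\bigcup_gZ_g\ \text{ with all exits in }\partial p,\qquad P_{i+1}\setminus\bigcup_gZ_g\ \text{ with all exits in }\partial q.\]
Here $Z_g$ is loose for $g$, and $g$ ranges over the other legs. List the labels at these legs whose states lie in $\partial p$, sorted by leg $g$ and then by $<_g$. Adding their vertices to $P_i$ in this order gives a chain of minimum cuts, by Lemma~\ref{rules}(d). By Lemma~\ref{rules}(a,b), this chain separates any two vertices of the layer that a cut of the first kind separates. A symmetric chain handles the second kind.

\paragraph*{Case 3: a heavier edge lies between the bounding edges} Let $h$ be such an edge, directed toward $t$. Let $d,d'$ be the darts with $B_d=V\setminus P_i$ and $B_{d'}=P_{i+1}$. The anchors $b_d,b_{d'},b_h,b_{\bar h}$ are connected by tree edges heavier than $\lambda$, so no cut of value $\lambda$ separates them. If $X$ avoids them, then $X\cap B_d$ is loose for $d$. If $X$ contains them, then $B_{d'}\setminus X$ is loose for $d'$. So two vertices of the layer separated by $X$ have different labels at $d$ or at $d'$.

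Let $Y=P_i\cup Z$, where $Z$ is a prefix at $d$. Then $s\in Y$ and $c(Y)=\lambda$, and $Y$ avoids the four anchors. Both $Y\cup B_h$ and $B_h\setminus Y$ separate $b_h$ from $b_{\bar h}$, so they have capacity at least $w(h)$. By \eqref{sub} and \eqref{posi}, $c(Y\cap B_h)\le\lambda$ and $c(Y\setminus B_h)\le\lambda$. As $Z$ varies we get three chains of minimum $(s,t)$-cuts:
\[\{Y: t\notin Y\},\qquad\{Y\cap B_h\},\qquad\{V\setminus(Y\setminus B_h): t\in Y\}.\]
Any two vertices separated by some $Y$ are separated by one of these chains. Together with the three symmetric chains for $d'$, they satisfy $(*)$.

\paragraph*{The order} A chain ranks $u$ before $v$ if one of its members contains $u$ but not $v$. Define $\preceq_{st}$ lexicographically: first by layer, and then by the chains of the layer in a fixed order. Each set $\{x:x\preceq_{st}u\}$ is formed by unions and intersections from minimum cuts, $\emptyset$ and $V$. It is nonempty, so it is a minimum cut or $V$. Together with $(*)$, this shows that $\preceq_{st}$ is a cut order.

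\section{The data structure}
It remains to apply the rules quickly along paths. We use standard structures for lowest common ancestors (LCA), level ancestors and path minima. We also fix a centroid decomposition of $\T$. Every path has a unique highest centroid $x$ and lies in the component of $x$. The components have total size $O(n\log n)$, and each has $O(\log n)$ outside neighbors.

\subsection{Gliding}
A turn $(g,d)$ is \emph{straight} if $w(g)=w(d)$ and all other legs of the node are lighter. A straight turn is a carry turn. Move an edge set $F$ along a path of darts as follows. At a straight turn, apply (C). At any other turn $(g,d)$, keep $F$ if $F\subseteq\partial d$, and fail otherwise. We say that $F$ \emph{glides} if it never fails. The last dart need not be proper.

While a state glides it follows the rules, using only (C) and (F). Rule (C) commutes with unions, so a set glides if and only if each of its edges does. A single edge is unchanged as long as it crosses the current dart. At the first turn $(g,d)$ where it no longer does, it becomes $E_d$ if the turn is straight, and it fails otherwise.

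\begin{lemma}\label{glide}
After $\widetilde O(m)$ preprocessing, using $O(n\log n)$ words, we can decide in $O(1)$ time whether $E_f$ glides from a free dart $f$ to a dart $d$ ahead of it.
\end{lemma}
\begin{proof}
Let $x$ be the highest centroid on the path from the tail of $f$ to the tail of $d$, and let $\C$ be its component. Let $\T_\C$ consist of $\C$ and its outside neighbors, rooted at $x$. Each outside neighbor is a leaf that stands for all vertices beyond it.

Map the edges of $G$ to pairs of leaves of $\T_\C$, and discard loops and duplicates. Gliding through nodes of $\C$ depends only on these pairs. Apart from $O(\log^2n)$ of them, they come from edges with an endpoint in $\C$. The path of a pair meets at most two subcomponents. So the lists of pairs for all components are computed recursively in $\widetilde O(m)$ time.

For a node $z\ne x$ of $\T_\C$, let $\dn z$ be the dart from its parent to $z$, and let $\up z$ be its reverse. Every node counts as its own ancestor.

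\emph{Moving down.} Call $z\ne x$ \emph{aligned} if $(\dn z,\dn{z'})$ is straight for some child $z'$. Build a tree $\Phi$ on the nodes of $\T_\C$, rooted at $x$. Every node keeps its parent, with one exception. If $z$ is aligned, its children other than $z'$ get the parent $\pi(z)$, defined as the LCA in $\Phi$ of the endpoints below $z'$ of the edges of $E_{\dn{z'}}$. This is well defined if we build $\Phi$ in depth-first order, visiting $z'$ first. By induction, the $\Phi$-path from a node up to any of its $\T_\C$-ancestors $y$ exists and stays in the $\T_\C$-subtree of $y$.

We claim the following. Let $y$ and a leaf $a$ lie in the $\T_\C$-subtree of $z\ne x$. An edge of $\partial(\dn z)$ with endpoint $a$ glides from $\dn z$ to $\dn y$ if and only if $y$ is a $\Phi$-ancestor of $a$.

Use induction on the height of $z$. The claim is clear if $y=z$. It follows by induction if $y$ and $a$ lie below the same child. Otherwise, the edge glides exactly when $z$ is aligned, $y$ lies in the subtree of $z'$, and all edges of $E_{\dn{z'}}$ glide to $\dn y$. By induction, the last condition says that $y$ is a $\Phi$-ancestor of $\pi(z)$. On the other hand, the $\Phi$-path from $a$ to $z$ visits a second child subtree only if $z$ is aligned. In that case it visits precisely the nodes from $\pi(z)$ up to $z'$. This proves the claim.

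For a free dart $f$ leaving $x$, let $\val(f)$ be the LCA in $\Phi$ of the endpoints of $E_f$ ahead of $f$. Then $E_f$ glides to $\dn y$ exactly when $y$ is a $\Phi$-ancestor of $\val(f)$.

\emph{Moving up.} The remaining queries have $f=\up z$ and $d=\dn y$, and their path turns at $x$. Let $i=1$ if this turn is straight, and $i=0$ otherwise. We define $\val_i(\up z)$ so that the answer is yes exactly when $y$ is a $\Phi$-ancestor of $\val_i(\up z)$. The value $x$ therefore means failure.

Consider an edge $(a,a')$ moving up from the side of $a$, and let $q$ be the LCA of $a,a'$ in $\T_\C$. The edge is unchanged until it enters $q$, by a leg $g$. Give it the following value.
\begin{itemize}
\item If $q\ne x$, the value is $\val_i(\up q)$ if $(g,\up q)$ is straight, and $x$ otherwise.
\item If $q=x$, $i=1$, and there is a straight turn $(g,f')$ with $a'$ not ahead of $f'$, the value is $\val(f')$.
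\item In all other cases with $q=x$, the value is $a'$.
\end{itemize}
Let $\val_i(\up z)$ be the LCA in $\Phi$ of the values of the edges $(a,a')\in E_{\up z}$ with $a\in R_{\up z}$. Correctness follows by induction on the depth of $z$, from the claim and the behavior of single edges. In the last case, note that all $\Phi$-ancestors of $a'$ other than $x$ lie below the same child of $x$ as $a'$.

\emph{Cost.} We maintain LCAs in $\Phi$ under leaf insertions by binary lifting. Each pair contributes to $O(1)$ of the values $\pi(z)$ and $\val(f)$.

To compute $\val_i$, process the nodes by increasing depth. At $z$, first compute $\val_i(\up z)$ if $\up z$ is free. Then, for each ordered pair $(a,a')$ with LCA $z$, record its value at the leaf $a$. When $z$ is reached, the values recorded in $R_{\up z}$ are exactly those of $E_{\up z}$. This set of leaves consists of at most two intervals in depth-first order. A segment tree with the LCA operation therefore gives $\val_i(\up z)$ in poly-logarithmic time.

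We retain only the values $\val$ and $\val_i$, and the depth-first intervals of $\Phi$. They take $O(|\C|+\log n)$ words.
\end{proof}

\subsection{Following a vertex}
Call a state $F$ at $g$ \emph{big} if $c(F)>w(g)/2$. All big states behave alike.

\begin{lemma}\label{big}
A big state remains big at a carry turn. At every other turn into a proper dart, it follows rule (N).
\end{lemma}
\begin{proof}
At a carry turn $(g,d)$, rule (C) either changes nothing, or removes edges of $E(B_g,R_d)$ and adds $E_d$. By \eqref{half} the capacity does not drop, and $w(d)=w(g)$.

At any other turn we use Lemma~\ref{anchor}(c). If $g\ne\alpha(d)$, the third leg $\alpha(d)$ shows $c(B_g,B_{\bar d})\le w(g)/2$, which excludes (F). If moreover $d$ is free, the third leg $\bar d$ shows $c(B_g,B_{\alpha(d)})\le w(g)/2$, which excludes (B).

If $g=\alpha(d)$, then $d$ is not free and $w(g)>w(d)$. The state is not $\bot$, so $g$ joins two internal nodes and $\bar g$ is proper. Then $\alpha(\bar g)$ is a third leg heavier than $\bar d$, which excludes (F).
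\end{proof}

\begin{lemma}\label{run}
Using $O(n\log n)$ further words, built in $\widetilde O(n)$ time, we can compute the following in $O(\log^2n)$ time for a proper dart $d$ and $u\in B_d$:
\begin{itemize}
\item the label of $u$ at $d$, and the number of uses of (B) on the way from $u$ to $d$;
\item one of three descriptions of the state: it is $\bot$; it is big; or it equals $E_f$ at a given dart $f$ and glides from there to $d$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{checkpoint} is a proper dart $f$ together with $\bot$, ``big'' or $E_f$. There are $O(n)$ checkpoints. We describe an operation $\Next$, which takes a checkpoint and a target $d$. It reports arrival if $f=d$, or if the state is $E_f$ and glides to $d$. Otherwise it returns a later checkpoint and the rule that produced it.

From $\bot$ or ``big'', it takes one turn, using Lemma~\ref{big}. From $E_f$, it finds by binary search the first turn $(g,d')$ at which gliding fails. This turn is not straight, and the state $F$ at $g$ is not contained in $\partial d'$. For any non-straight turn $(g,d'')$, we can test $F\subseteq\partial d''$ by asking whether $E_f$ glides to $d''$. There are three cases.
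\begin{itemize}
\item $d'$ is not free. Then (N) gives $\bot$.
\item $d'$ is free and $g\ne\alpha(d')$. The new state is $E_{d'}$. The rule is (B) if $F\subseteq\partial\alpha(d')$, and (N) otherwise. We can test this, because the leg $\bar d'$ prevents the turn from $g$ to the reverse of $\alpha(d')$ from being straight.
\item $(g,d')$ is a carry turn. As it is not straight, a third leg $h$ has weight $w(d')$. By Lemma~\ref{anchor}(a), $c(R_{d'})\ge w(d')$, and by saturation this is strict unless $R_{d'}=B_h$. If $R_{d'}=B_h$ and $F\subseteq\partial h$, which we can test, the new state is $E_{d'}$. Otherwise $c(E_{d'})>w(d')/2$, or $c(E_{d'})=w(d')/2$ and $F$ meets $\partial d'$. In both situations the new state is big.
\end{itemize}
So $\Next$ takes $O(\log n)$ time. The checkpoints it produces on an initial part of a path do not depend on the rest of the path.

Consider a centroid $x$ and a checkpoint whose dart has its head in the component of $x$ and points toward $x$. Repeat $\Next$ until arrival at the leg of $x$ on this path. Store the last checkpoint, the last use of (N), and the number of uses of (B). There are $O(n\log n)$ such entries. If they are computed by increasing distance from $x$, each needs one call to $\Next$.

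A query starts with $\bot$ at the dart leaving $u$. Take the highest centroid $x$ among the nodes at which the remaining path turns. Use the stored entry for $x$, and call $\Next$ once. We either arrive or pass $x$, and then the remaining turns lie in a subcomponent. So $O(\log n)$ iterations suffice. The last use of (N) determines the label.
\end{proof}

\begin{lemma}\label{compare}
The labels of $u,v\in B_d$ can be compared in $<_d$ in $O(\log^2n)$ time.
\end{lemma}
\begin{proof}
We may assume that the labels $f,f'$ are distinct darts. Let $d_0$ be the first dart common to the paths from $f$ and from $f'$ to $d$. At $d_0$, either one label is $d_0$ itself or the two arrive by different legs. So their order at $d_0$ is determined by their groups and legs. We find these by applying Lemma~\ref{run} at $d_0$ and at the preceding darts.

After $d_0$ neither vertex uses (N). If both use (C), or both use (F), their order is preserved. If both use (B), it is reversed and their states become equal. If one uses (F) and the other (B), the former comes first, and its state is contained in the state of the latter. Once the states are nested, both vertices use the same rule at every turn and the states remain nested. So the rules can differ only at the first use of (B) by either vertex.

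Let $k_u,k_v$ count the uses of (B) after $d_0$. If $k_u=k_v$, start from the order at $d_0$. Otherwise put the vertex with the smaller count first. Reversing this order $\min\{k_u,k_v\}$ times gives the answer.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Compute a saturated cut tree by Theorem~\ref{saturate}, and build the structures of Lemmas~\ref{glide} and~\ref{run}. This takes $\widetilde O(m)$ additional time and $O(n\log n)$ words.

Given $s,t,u,v$, find where $u$ and $v$ attach to the tree path from $s$ to $t$. Path-minimum queries give $\lambda(s,t)$ and the edges bounding their layers. If the layers differ, we are done. Otherwise we rank $u$ and $v$ by the chains of Section~\ref{sec:pairs}.

In Cases 1 and 3 this takes $O(1)$ comparisons among the labels of $u,v,s,t$, together with tests of membership in $B_h$. In Case 2 we must also test whether a state at a leg $g$ lies in $\partial p$ or in $\partial q$. Since $w(p)=w(q)$, a big state lies in neither by Lemma~\ref{anchor}(c). The turns $(g,\bar p)$ and $(g,\bar q)$ are not straight, so Lemma~\ref{glide} handles a state described by some $E_f$. The total time is $O(\log^2n)$. \qed

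\end{document}
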